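\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{setting}[proposition]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\kR}{\kappa^{\RR}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\MovC}{\overline{Mov}}
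\DeclareMathOperator{\EffC}{\overline{Eff}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}

\numberwithin{equation}{section}

\begin{document}

\title[Numerical dimensions in arbitrary Picard number]{Numerical dimensions of Calabi--Yau varieties of arbitrary Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Calabi--Yau variety. When $X$ has Picard number two and $\Bir(X)$ is infinite, Jiang and Wang proved that the boundary rays of the movable cone have numerical dimension $\dim X/2$. In arbitrary Picard number, we study the boundary divisor produced by a symmetric random walk on a strongly irreducible group of birational automorphisms. Its numerical dimension is either exactly $\dim X/2$ or at most $(\dim X-1)/2$. The first case holds for all threefolds other than quotients of abelian threefolds, for Picard number at most four, and, under the cone conjecture, whenever $\Bir(X)$ is Zariski dense or orthogonal. We also compute numerical dimensions of eigendivisors, and of all boundary divisors when $\Bir(X)$ acts cocompactly.
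\end{abstract}

\maketitle

\section{Introduction}

For a pseudo-effective divisor $D$, one would like a number which records how fast the linear systems attached to $mD$ grow and which depends only on the numerical class of $D$. Nakayama and Lehmann proposed candidates based on sections and on volumes. Lesieutre \cite{Le22} then found a divisor on a Calabi--Yau threefold whose growth exponent is $3/2$, which led to the following real-valued versions.

\begin{definition}[{\cite{Le22,CP21}}]
Let $D$ be a pseudo-effective $\RR$-divisor on a $\QQ$-factorial normal projective variety $X$, and let $A$ be ample. Put
\begin{align*}
\kR_{\sigma,\sup}(X,D)&=\sup_{H}\ \limsup_{m\to\infty}\frac{\log h^0(X,\lfloor mD\rfloor+H)}{\log m},\\
\kR_{\vol,\sup}(X,D)&=\limsup_{m\to\infty}\frac{\log \vol(mD+A)}{\log m},
\end{align*}
where $H$ runs over ample Cartier divisors. Lower limits give $\kR_{\sigma,\inf}$ and $\kR_{\vol,\inf}$. We write $\kR(X,D)=d$ to mean that \emph{all four} numbers equal $d$.
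\end{definition}

As in \cite{JW22}, a \emph{Calabi--Yau variety} is a $\QQ$-factorial terminal projective variety $X$ with $K_X\equiv0$ and $h^1(X,\cO_X)=0$. After the threefold case was treated by Hoff and Stenger \cite{HS21}, Jiang and Wang \cite[Theorem 1.3]{JW22} proved that if $\rho(X)=2$ and $\Bir(X)$ is infinite, then $\kR(X,D)=\dim X/2$ for every $D\not\equiv0$ on the boundary of $\MovC(X)$.

This fails in higher Picard number. On Wehler varieties, Filip, Lesieutre and Tosatti \cite{FLT23} found boundary divisors whose volume oscillates between two powers; see also \cite{Ts25}. Their method uses an invariant hyperbolic metric. Y\'a\~nez \cite{Ya22} treated eigendivisors on other complete intersections, and pointed out that his computation does not reach the limits of general infinite words in the generators of $\Bir(X)$.

In this paper, we show that $\dim X/2$ remains the value for the limit of a random word. Let $\Gamma_X$ be the image of $\Bir(X)$ in $\GL(N^1(X)_\RR)$. A subgroup is \emph{strongly irreducible} if all its subgroups of finite index act irreducibly on $N^1(X)_\RR$.

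\begin{definition}
A \emph{symmetric random walk} on a subgroup $\Gamma\subset\Gamma_X$ is a sequence $f_1,f_2,\dots$ of independent random elements with a common law $\mu$, such that the support of $\mu$ generates $\Gamma$, $\mu(g)=\mu(g^{-1})$, and $\sum_g\mu(g)\log\|g\|<\infty$. Its \emph{limit class} is
\[
D=\lim_{k\to\infty}\frac{f_1\cdots f_kA}{\|f_1\cdots f_kA\|}\qquad(A\text{ ample}),
\]
provided that this limit exists almost surely. The \emph{limit set} $\Lambda$ is the support of the law of $D$.
\end{definition}

\begin{definition}
We say that $X$ has a \emph{polyhedral cover} if there is a rational polyhedral cone $\Pi\subset\EffC(X)$ whose $\Gamma_X$-translates cover the interior $\Mov(X)^\circ$ of the movable cone.
\end{definition}

The Morrison--Kawamata cone conjecture \cite{Ka97} implies that a polyhedral cover always exists. One is known to exist in the situation of Jiang and Wang \cite{LP13,Zh14}, and for the varieties in \cite{CO15,Ya22}.

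\begin{theorem}\label{main}
Let $X$ be a Calabi--Yau variety of dimension $n$ with $\rho(X)\geq2$. Consider a symmetric random walk on a strongly irreducible subgroup $\Gamma\subset\Gamma_X$. Then the limit class $D$ exists and lies on the boundary of $\MovC(X)$. If the sum of some two classes in $\Lambda$ is big, then almost surely
\begin{equation}\label{half}
\kR_{\sigma,\sup}(X,D)=\kR_{\sigma,\inf}(X,D)=\kR_{\vol,\sup}(X,D)=\kR_{\vol,\inf}(X,D)=\frac n2 .
\end{equation}
Otherwise these four numbers are almost surely at most $(n-1)/2$.

Moreover, \eqref{half} holds almost surely in each of the following cases:
\begin{enumerate}
\item $n=3$, and $X$ is not a finite quotient of an abelian threefold;
\item $\rho(X)\leq4$;
\item $X$ has a polyhedral cover, $\Gamma=\Gamma_X$, and either the Zariski closure of $\Gamma$ contains $\SL(N^1(X)_\RR)$ or $\Gamma$ preserves a non-zero quadratic form up to sign.
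\end{enumerate}
\end{theorem}

No form of the cone conjecture is assumed outside case (3). In that case, the last condition on the strongly irreducible group $\Gamma$ is automatic if $\Gamma$ contains a reflection or if $\rho(X)$ is prime, by \cite[Theorems 1.4 and 1.6]{Kat90}.

\begin{example}\label{ex}
(1) Let $X\subset\PP^1\times\PP^2\times\PP^2$ be a general complete intersection of degrees $(0,2,1)$ and $(2,1,2)$. It is a smooth Calabi--Yau threefold, and the hyperplane classes $H_1,H_2,H_3$ form a basis of $N^1(X)_\RR$. Forgetting the $i$-th factor gives a map of degree two which contracts only finitely many curves. Its involution $\iota_i$ fixes $H_j$ for $j\neq i$, and
\[
\iota_1H_1=-H_1+H_2+2H_3,\quad \iota_2H_2=4H_1-H_2+5H_3,\quad \iota_3H_3=2H_1+5H_2-H_3 .
\]
These reflections generate an irreducible group. It is strongly irreducible, because $\iota_1\iota_2$ is a non-trivial unipotent. It preserves no non-zero quadratic form, because the cyclic products $1\cdot5\cdot2$ and $2\cdot5\cdot4$ differ. By Theorem~\ref{main}, the limit class of almost every infinite word in $\iota_1,\iota_2,\iota_3$ has numerical dimension $3/2$.

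(2) Let $X=E^n/\{\pm1\}$, where $n\geq3$ and $E$ is an elliptic curve without complex multiplication. Then $N^1(X)_\RR$ is the space of quadratic forms in $n$ variables, on which $\GL_n(\ZZ)$ acts strongly irreducibly. The limit classes are nef forms of rank one, so they have numerical dimension $1$. Thus the second alternative of Theorem~\ref{main} does occur.
\end{example}

In Section~\ref{three}, we treat threefolds without any irreducibility assumption.

\begin{theorem}\label{threefold}
Let $X$ be a Calabi--Yau threefold. Consider a symmetric random walk on a subgroup $\Gamma\subset\Gamma_X$ which is not virtually solvable. Then the limit class $D$ exists, and either $\kR(X,D)=3/2$ almost surely, or $\kR(X,D)=1$ almost surely. In the second case, one of the following holds:
\begin{enumerate}
\item $\Lambda$ is contained in a proper face of $\EffC(X)$;
\item $X$ is birational to a finite quotient $Z$ of an abelian threefold, and $\Gamma$ is induced by automorphisms of $Z$.
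\end{enumerate}
\end{theorem}

In Picard number two, the boundary rays are the eigenrays of one birational automorphism, and $\Bir(X)$ acts cocompactly on $\Mov(X)^\circ/\RR_{>0}$ (see \cite[Proposition 4.1]{JW22}). The next two theorems start from these two properties, and each of them contains the theorem of Jiang and Wang. Write $\lambda(f)$ for the spectral radius of $f\in\Gamma_X$.

\begin{theorem}\label{eigen}
Let $X$ be a Calabi--Yau variety of dimension $n$, and let $f\in\Gamma_X$ satisfy $\lambda(f)>1$. Let $D_\pm$ be non-zero pseudo-effective classes with $f^{\pm1}D_\pm=\lambda(f^{\pm1})D_\pm$.
\begin{enumerate}
\item If $D_++D_-$ is big, then
\[
\kR(X,D_\pm)=\frac{n\log\lambda(f^{\mp1})}{\log\lambda(f)+\log\lambda(f^{-1})}.
\]
\item Otherwise $\kR_{\vol,\sup}(X,D_+)+\kR_{\vol,\sup}(X,D_-)\leq n-1$. If in addition $n=3$, then $\kR(X,D_\pm)=1$.
\item Suppose that $X$ has a polyhedral cover and that the characteristic polynomial of $f$ is irreducible over $\QQ$. Let $D_1,\dots,D_r$ be all the pseudo-effective eigenclasses of $f$, up to scaling. For $z\in\Gamma_X$ commuting with $f$, write $zD_i=\lambda_i(z)D_i$. Then $D_1+\dots+D_r$ is big, and there are unique real numbers $d_i$ such that $\sum_id_i=n$ and $\prod_i\lambda_i(z)^{d_i}=1$ for all such $z$. For every $I\subset\{1,\dots,r\}$,
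\[
\kR\Big(X,\sum_{i\in I}D_i\Big)=\sum_{i\in I}d_i .
\]
\end{enumerate}
\end{theorem}

For the volume, part (1) is due to Lesieutre \cite[Lemma 9]{Le22}.

For a big class $L$, let $\beta(L)$ be the Lebesgue measure of the set of $\alpha\in N^1(X)_\RR$ such that $\alpha$ and $L-\alpha$ are both pseudo-effective.

\begin{theorem}\label{cocompact}
Let $X$ be a Calabi--Yau variety of dimension $n$ and Picard number $\rho\geq2$, such that $\Bir(X)$ acts cocompactly on $\Mov(X)^\circ/\RR_{>0}$. For every $D\not\equiv0$ on the boundary of $\MovC(X)$,
\[
\kR_{\sigma,\sup}(X,D)=\kR_{\vol,\sup}(X,D)=\frac n\rho\,\limsup_{m\to\infty}\frac{\log\beta(mD+A)}{\log m}\in\Big[\frac n\rho,\ n-\frac n\rho\Big],
\]
and likewise for lower limits. We have $\kR(X,D)=n/2$ for all such $D$ if and only if $\Mov(X)^\circ$ is a component of $\{q>0\}$ for a quadratic form $q$ of signature $(1,\rho-1)$.
\end{theorem}

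\begin{remark}
The estimates in Section~\ref{estimates} build on Lesieutre's idea of moving $mD+A$ away from the boundary by a birational automorphism. Limit classes of random walks on surfaces were studied by Cantat and Dujardin \cite{CD23}.

Cases (1) and (3) of Theorem~\ref{main} are rank rigidity statements. For cocompact actions on convex cones, rank rigidity is due to Zimmer \cite{Zi23}. We borrow from him the use of limits of group elements acting on a face, and Lemma~\ref{centraliser} is modelled on the flat torus theorem of \cite{IZ21}. For smooth threefolds with a cocompact action and $c_2\not\equiv0$, Xu \cite{Xu26} proved that the projectivised movable cone is strictly convex. Cases (1) and (3) do not require cocompactness.
\end{remark}

For $n\geq4$ we do not determine the value in the second alternative of Theorem~\ref{main}. We have settled the following question only when $r=2$ and for cocompact actions (Remark~\ref{symmetric}).

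\begin{question}\label{question}
In Theorem~\ref{main}, let $r$ be the least number of classes in $\Lambda$ whose sum is big. Is $\kR(X,D)=n/r$ almost surely?
\end{question}

\section{Preliminaries}

We work over $\CC$ and use the terminology of \cite{KM98}.

\subsection{Notation and conventions}\label{notation}
From now on, $X$ is a Calabi--Yau variety of dimension $n$ and Picard number $\rho\geq 2$. We fix a very ample divisor $A$ and a norm on $V=N^1(X)_\RR$. For positive functions, $u\asymp v$ means that $u/v$ and $v/u$ are bounded. The letters $c$ and $C$ denote positive constants.

We write $L\leq L'$ if $L'-L$ is pseudo-effective. Since $\EffC(X)$ contains no line, $0\leq\alpha\leq L$ implies $\|\alpha\|\leq C\|L\|$. If finitely many pseudo-effective classes span $V$, then their sum is big.

Birational maps between minimal models of $X$ are small, and we identify the N\'eron--Severi spaces of all these models with $V$. The group $\Gamma_X$ preserves $\EffC(X)$, $\MovC(X)$, the volume, and the lattice $V_\ZZ$ of classes of Weil divisors. In particular $\det g=\pm1$ for $g\in\Gamma_X$. As $A$ is interior to $\EffC(X)$, we have $\|gA\|\asymp\|g\|$.

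A pseudo-effective eigenclass $D$ of $g\in\Gamma_X$ with eigenvalue $\lambda\neq1$ lies in $\MovC(X)$. Indeed, a birational automorphism inducing $g$ sends the negative part $N_\sigma(D)$ of \cite{Na04} to $\lambda N_\sigma(D)$. It also preserves the largest coefficient of a divisor, so $N_\sigma(D)=0$.

\subsection{Numerical dimensions}
By \cite[Proposition 3.1]{CP21},
\begin{equation}\label{CP}
\nu_{\rm BDPP}(D)\leq\kR_{\sigma,\diamond}(X,D)\leq\kR_{\vol,\diamond}(X,D)\qquad(\diamond\in\{\inf,\sup\}),
\end{equation}
where $\nu_{\rm BDPP}(D)$ is the largest $k$ for which the positive product $\langle D^k\rangle$ is non-zero. Hence all four numerical dimensions of a non-zero class in $\MovC(X)$ are at least $1$.

To bound them from below, define for a big class $L$
\[
\tau(L)=\sup\{t>0\mid L\geq t\,gA\text{ for some }g\in\Gamma_X\}.
\]
This function is monotone, homogeneous and $\Gamma_X$-invariant, and $\tau^n\leq\vol$.

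\begin{lemma}\label{sections}
Let $D$ be a pseudo-effective $\RR$-divisor. There is an ample Cartier divisor $H$ such that $h^0(X,\lfloor mD\rfloor+H)\geq\tau(mD+A)^n/n!$ for all $m\geq1$.
\end{lemma}

\begin{proof}
Let $p\colon Y\to X$ be a resolution and let $B$ be very ample on $Y$. If $N$ is a pseudo-effective Weil divisor on $X$, then $\lceil p^*N\rceil+B$ is big. By \cite[Corollary 11.2.13]{La04}, the divisor $K_Y+(n+2)B+\lceil p^*N\rceil$ has a non-zero section. Pushing forward, we find an ample Cartier divisor $A_0$, independent of $N$, with $h^0(X,N+A_0)>0$.

Choose an ample Cartier divisor $A_1$ with $A_1\geq mD-\lfloor mD\rfloor$ for all $m$, and put $H=A+A_0+A_1$. Suppose that $mD+A\geq t\,\phi_*A$ with $\phi\in\Bir(X)$, and let $k=\lfloor t\rfloor$. Then $N=\lfloor mD\rfloor+A+A_1-k\phi_*A$ is pseudo-effective, so
\[
h^0(X,\lfloor mD\rfloor+H)\geq h^0(X,k\phi_*A)=h^0(X,kA)\geq\binom{k+n}{n}\geq\frac{t^n}{n!}.\qedhere
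\]
\end{proof}

\begin{lemma}\label{lipschitz}
There is a constant $C$ such that
\[
\vol(L)\leq C\,\|L\|^{n-1}\,\gamma(L)/\|\gamma\|
\]
for every $L\geq0$ and every linear form $\gamma\neq0$ which is non-negative on $\EffC(X)$.
\end{lemma}

\begin{proof}
We have $\gamma(A)\geq c\|\gamma\|$. Put $t=\gamma(L)/\gamma(A)$, so that $t\leq\|L\|/c$. The class $L-tA$ lies in the kernel of $\gamma$, hence has volume zero. Now apply the estimate
\[
|\vol(L)-\vol(L')|\leq C\max(\|L\|,\|L'\|)^{n-1}\|L-L'\|
\]
of \cite[Theorem 2.2.44]{La04} to $L'=L-tA$.
\end{proof}

\subsection{Random products of matrices}\label{random}
A sequence $(g_k)_{k\in\ZZ}$ in $\Gamma_X$ is called \emph{regular} if there are a decomposition $V=V_1\oplus\dots\oplus V_s$ and numbers $\chi_1>\dots>\chi_s$ such that
\begin{equation}\label{regular}
\|g_kv\|=e^{k\chi_i+o(|k|)}\|v\|\quad\text{as }k\to\pm\infty,\text{ uniformly for }v\in V_i .
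\end{equation}
For example, the powers of a single element form a regular sequence.

Given a symmetric random walk, let $\omega=(h_k)_{k\in\ZZ}$ be independent elements of law $\mu$, with $h_{-k}=f_k$ for $k\geq1$. Let $T$ be the shift, which is mixing. Define $g_0=1$ and $g_{k+1}=h_kg_k$ for $k\in\ZZ$, so that
\[
g_{-k}^{-1}=f_1\cdots f_k\qquad(k\geq1).
\]
By the theorem of Oseledets \cite{Os68}, the sequence $(g_k)$ is almost surely regular, with non-random exponents $\chi_i$. Moreover $V_i(T^k\omega)=g_kV_i(\omega)$, and the projections of the decomposition $V=\bigoplus_i g_kV_i$ have norm $e^{o(|k|)}$. The substitution $h_k\mapsto h_{-1-k}^{-1}$ preserves the law of $\omega$ and exchanges $g_k$ with $g_{-k}$. Hence $\chi_s=-\chi_1$.

Suppose now that $\Gamma$ is strongly irreducible. Since it preserves $\EffC(X)$ and the dual cone, it is proximal on $V$ and on $V^*$ by \cite{Be00}. Here a matrix is \emph{proximal} if it has exactly one eigenvalue of maximal modulus, counted with multiplicity, and a group is proximal if it contains such a matrix. The following facts are then standard; see \cite[Part A, Chapter III]{BL85} and \cite{BQ16}.
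\begin{itemize}
\item[(F1)] We have $\dim V_1=1$, and therefore $\chi_1>0$.
\item[(F2)] There is a unique $\mu$-stationary probability measure on $\PP(V)$. It gives no mass to proper linear subspaces. For each $v\neq0$, the law of the line through $f_1\cdots f_kv$ converges to it.
\item[(F3)] There is $f\in\Gamma$ such that both $f$ and $f^{-1}$ are proximal.
\end{itemize}

\section{Numerical dimensions and Lyapunov exponents}\label{estimates}

In this section we prove the alternative in Theorem~\ref{main} and the first two parts of Theorem~\ref{eigen}. Both come from the following estimate.

\begin{proposition}\label{key}
Let $(g_k)$ be a regular sequence with $a=\chi_1>0$ and $b=-\chi_s>0$.
\begin{enumerate}
\item Every pseudo-effective $D_+\in V_1$ satisfies $\kR_{\vol,\sup}(X,D_+)\leq nb/(a+b)$.
\end{enumerate}
Let $D_+\in V_1$ and $D_-\in V_s$ be non-zero and pseudo-effective.
\begin{enumerate}
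\setcounter{enumi}{1}
\item Suppose that there are $\varepsilon>0$ and positive integers $k_1<k_2<\cdots$ with $k_{j+1}/k_j\to1$ such that
\[
\frac{g_{-k_j}D_+}{\|g_{-k_j}D_+\|}+\frac{g_{-k_j}D_-}{\|g_{-k_j}D_-\|}\geq\varepsilon A\quad\text{for all }j.
\]
Then $\kR(X,D_+)=nb/(a+b)$.
\item If $D_++D_-$ is not big, then $\kR_{\vol,\sup}(X,D_+)+\kR_{\vol,\sup}(X,D_-)\leq n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose integers $k=k(m)$ with $k(a+b)/\log m\to1$. Put
\[
L_m=g_{-k}(mD_++A),
\]
which has the same volume as $mD_++A$. By \eqref{regular},
\begin{equation}\label{sizes}
m\|g_{-k}D_+\|=e^{kb+o(k)}\quad\text{and}\quad\|L_m\|\leq e^{kb+o(k)}
\end{equation}
when $D_+\neq0$.

(1) This follows from $\vol(L_m)\leq C\|L_m\|^n$.

(2) We may take each $k(m)$ among the $k_j$. Since $\|g_{-k}D_-\|=e^{kb+o(k)}$, the hypothesis and \eqref{sizes} give
\[
g_{-k}(mD_++D_-)\geq e^{kb-o(k)}A .
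\]
As $D_-\leq CA$, we get $\tau(mD_++A)\geq m^{b/(a+b)-o(1)}$. Now Lemma~\ref{sections} gives $\kR_{\sigma,\inf}(X,D_+)\geq nb/(a+b)$, and we conclude by (1) and \eqref{CP}.

(3) Choose a linear form $\gamma\neq0$ which is non-negative on $\EffC(X)$ and vanishes on $D_++D_-$, hence on both summands. Choose $i$ and $v\in V_i$ with $\gamma(v)\neq0$. The form $\gamma_l=\gamma\circ g_l^{-1}$ is non-negative on $\EffC(X)$ and satisfies $\gamma_l(g_lv)=\gamma(v)$. Thus
\[
\|\gamma_l\|\geq e^{-l\chi_i-o(|l|)}\quad\text{as }l\to\pm\infty .
\]
Since $\gamma_{-k}(L_m)=\gamma(A)$, Lemma~\ref{lipschitz} gives $\vol(L_m)\leq e^{k((n-1)b-\chi_i)+o(k)}$. The same argument applies to $g_k(mD_-+A)$ and $\gamma_k$. Therefore
\[
\kR_{\vol,\sup}(X,D_+)\leq\frac{(n-1)b-\chi_i}{a+b},\qquad
\kR_{\vol,\sup}(X,D_-)\leq\frac{(n-1)a+\chi_i}{a+b}.
\]
The two bounds add up to $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eigen}(1) and (2)]
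Apply Proposition~\ref{key} to $g_k=f^k$ and to $g_k=f^{-k}$. The sum in Proposition~\ref{key}(2) does not depend on $j$, so that hypothesis holds when $D_++D_-$ is big. For the last assertion of (2), note that $D_\pm\in\MovC(X)$, so all their numerical dimensions are at least $1$.
\end{proof}

\begin{proposition}\label{alternative}
Consider a symmetric random walk on $\Gamma\subset\Gamma_X$ with $\chi_1>0$. Assume that almost surely $V_1\cap\MovC(X)$ contains no two linearly independent classes. Then the limit class $D$ exists and is a non-big class in $V_1\cap\MovC(X)$. The cone $\RR_{\geq0}\Lambda$ is $\Gamma$-invariant. If the sum of some two classes in $\Lambda$ is big, then $\kR(X,D)=n/2$ almost surely. Otherwise $\kR_{\vol,\sup}(X,D)\leq(n-1)/2$ almost surely.
\end{proposition}

\begin{proof}
Write $g_{-k}^{-1}A=\sum_iu_{k,i}$ with $u_{k,i}\in V_i$. Then $g_{-k}u_{k,i}$ is the component of $A$ in $g_{-k}V_i$, which has norm at most $e^{o(k)}$. So $\|u_{k,i}\|\leq e^{k\chi_i+o(k)}$. On the other hand,
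\[
\|g_{-k}^{-1}A\|\asymp\|g_{-k}^{-1}\|\geq e^{k\chi_1-o(k)}.
\]
Hence every accumulation point of $g_{-k}^{-1}A/\|g_{-k}^{-1}A\|$ lies in $V_1\cap\MovC(X)$. By assumption there is only one, and this is the limit class $D_+=D$. It is not big, by Proposition~\ref{key}(1).

By symmetry, $V_s\cap\MovC(X)$ also contains a unique unit class $D_-$. The class $D_+$ depends on $(h_k)_{k<0}$ and $D_-$ depends on $(h_k)_{k\geq0}$. So they are independent, and they have the same law. By uniqueness,
\begin{equation}\label{equivariance}
D_\pm(T^k\omega)=g_kD_\pm(\omega)/\|g_kD_\pm(\omega)\| .
\end{equation}
In particular the law of $D$ is $\mu$-stationary, so the cone over its support is $\Gamma$-invariant.

Suppose that two classes in $\Lambda$ have a big sum. As bigness is an open condition, the event $D_++D_-\geq\varepsilon A$ has positive probability for some $\varepsilon>0$. By Birkhoff's theorem, almost surely the set of $k>0$ for which $T^{-k}\omega$ lies in this event has a positive density. By \eqref{equivariance}, its elements $k_j$ satisfy the hypothesis of Proposition~\ref{key}(2). Since $a=b$, we get $\kR(X,D)=n/2$.

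Otherwise Proposition~\ref{key}(3) applies almost surely. Its two summands are independent and have the same law, so each of them is almost surely at most $(n-1)/2$.
\end{proof}

The next proposition shows that the value $n/2$ can hold on the whole boundary only in the orthogonal case. The passage from spectral radii to matrix coefficients in its proof is a known device; compare \cite{BCLS15}.

\begin{proposition}\label{form}
Suppose that $\Gamma_X$ is strongly irreducible and that $\kR(X,D)=n/2$ for every non-zero non-big $D\in\MovC(X)$. Then $\Gamma_X$ preserves a non-zero quadratic form.
\end{proposition}

\begin{proof}
We first show that $\lambda(g)=\lambda(g^{-1})$ for all $g\in\Gamma_X$. If $\lambda(g)=1$, this follows from $\det g=\pm1$. Otherwise, classes $D_\pm$ as in Theorem~\ref{eigen} exist by the Perron--Frobenius theorem. Their numerical dimensions add up to $n$, so we are in case (1) of that theorem, which gives the claim.

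Take $f$ as in (F3). Then $f^{\pm k}/\lambda(f)^k$ converges to a projection $L\mapsto\gamma_\pm(L)D_\pm$, where $D_\pm\geq0$ and $\gamma_\pm$ is non-negative on $\EffC(X)$. Divide the equality $\lambda(f^kg)=\lambda(g^{-1}f^{-k})$ by $\lambda(f)^k$ and let $k\to\infty$. This gives
\[
\gamma_+(gD_+)=\gamma_-(g^{-1}D_-)\qquad(g\in\Gamma_X).
\]
If $\sum_jc_jg_jD_+=0$, it follows that for every $h\in\Gamma_X$,
\[
\sum_jc_j\gamma_-(g_j^{-1}hD_-)=\sum_jc_j\gamma_+(h^{-1}g_jD_+)=0 .
\]
The orbits of $D_+$ and $D_-$ both span $V$. So $gD_+\mapsto\gamma_-\circ g^{-1}$ defines an equivariant linear map $\psi\colon V\to V^*$. The quadratic form $q(L)=\psi(L)(L)$ is invariant. It satisfies $q(D_++gD_+)\geq\gamma_-(gD_+)$, which is positive for some $g$.
\end{proof}

\section{Numerical dimensions on Calabi--Yau threefolds}\label{three}

In this section $n=3$. We show that two movable classes on opposite sides of a flopping wall always have a big sum, and deduce Theorem~\ref{threefold}.

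\subsection{Walls in the movable cone}
By \cite[Theorems 1.9, 2.3 and 2.6]{Ka97}, the big part of $\MovC(X)$ is covered by the nef cones of the minimal models of $X$. These cones have disjoint interiors. Inside the big cone, they are locally finite and locally rational polyhedral.

Let $\cW$ be the set of classes in $\Mov(X)^\circ$ which are ample on no minimal model. A \emph{wall} is a hyperplane spanned by a facet of the nef cone of a minimal model, where the facet is required to meet $\Mov(X)^\circ$. Walls are rational, and they cover $\cW$. The converse inclusion follows from Koll\'ar's construction of terminal flops \cite{Ko89}.

\begin{lemma}\label{straight}
If $H$ is a wall, then $H\cap\Mov(X)^\circ\subset\cW$.
\end{lemma}

\begin{proof}
Let $L\in\Mov(X)^\circ$ be rational and let $B$ be a Weil divisor. We claim that for small $\varepsilon>0$,
\begin{equation}\label{reflect}
L+\varepsilon B\in\cW\iff L-\varepsilon B\in\cW .
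\end{equation}
Let $Z$ be the ample model of $L$. As $L$ is interior to the movable cone, $X\dashrightarrow Z$ is small, so $Z$ is terminal. The small modifications
\[
Z_{\pm}=\Proj_Z\bigoplus_{m\geq0}\cO_Z(\pm mB)
\]
exist by \cite{Ka88}, and $L\pm\varepsilon B$ is ample on $Z_\pm$. Hence $L\pm\varepsilon B\notin\cW$ if and only if $Z_\pm$ is $\QQ$-factorial. So it is enough to show that a Weil divisor $B'$ is $\QQ$-Cartier on $Z_+$ if and only if it is so on $Z_-$.

This can be checked over the analytic germ at each singular point of $Z$. It can also be checked after passing to the index one cover, since this replaces $Z_\pm$ by finite covers. The germ is then a hypersurface double point, hence a double cover of a smooth germ. Let $\iota$ be the covering involution. For every Weil divisor $F$, the divisor $F+\iota^*F$ is pulled back from the smooth germ, so it is principal. Thus $\iota$ induces an isomorphism $Z_+\cong Z_-$ which takes the class of $B'$ to the class of $-B'$. This proves \eqref{reflect}.

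Suppose that the lemma fails. Choose rational classes $L_0,L_1\in H\cap\Mov(X)^\circ$ such that $L_0$ is in the relative interior of a facet spanning $H$, and $L_1\notin\cW$. The segment from $L_0$ to $L_1$ meets $\cW$ in finitely many disjoint closed intervals with rational endpoints. The first interval has positive length and ends before $L_1$. Its final point contradicts \eqref{reflect}.
\end{proof}

\begin{proposition}\label{separate}
Let $H=\{\gamma=0\}$ be a wall, and let $D,D'\in\MovC(X)$ satisfy $\gamma(D)<0<\gamma(D')$. Then $D+D'$ is big.
\end{proposition}

\begin{proof}
We first recall how the cubic form changes under a flop. Let $X_1\to Z\leftarrow X_2$ be minimal models whose nef cones are adjacent along a wall $\{\delta=0\}$, with $\delta>0$ on $\Amp(X_2)$. Let $p_1,p_2$ be the projections from the normalised graph. For $L\in V$, put $u=p_1^*L$ and $v=p_2^*L$. Then $u-v=\delta(L)E$ for an exceptional divisor $E$ independent of $L$. The divisor $-E$ is ample over $Z$. So $E$ is effective, non-zero and contracted to points of $Z$, and $E^3>0$. Since $u^2E=v^2E=0$, we have $\delta(L)^2E^3=-2uvE$. Therefore
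\begin{equation}\label{jump}
(L^3)_{X_2}-(L^3)_{X_1}=-\delta(L)\,uvE=\tfrac12E^3\,\delta(L)^3 .
\end{equation}
By \cite[Lemma 2.3]{JW22}, there is an integer $N>0$ such that $N$ times any Weil divisor on any minimal model is Cartier. For $L\in V_\ZZ$ the left side of \eqref{jump} is then in $N^{-3}\ZZ$. So for a fixed $\delta$, the number $E^3$ is bounded below by a positive constant independent of $X_1$ and $X_2$.

Rescale $D'$ so that $\gamma(D+D')=0$. Choose very general classes $L_0,L_4\in\Mov(X)^\circ$ close to $D,D'$, and put
\[
\varphi(t)=\vol\big((1-\tfrac t4)L_0+\tfrac t4L_4\big)\qquad(0\leq t\leq4).
\]
The segment crosses $\cW$ finitely many times, through one wall at a time. By \eqref{jump},
\[
\varphi(t)=Q(t)+\sum_jc_j\max(t-t_j,0)^3,\qquad c_j>0,
\]
where $Q$ is a polynomial of degree at most $3$. By Lemma~\ref{straight}, the crossing of $H$ contributes one of the terms. As $(L_0,L_4)$ tends to $(D,D')$, its $t_j$ tends to $2$ and its $c_j$ stays bounded away from $0$.

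Consider the fourth difference
\[
\varphi(0)-4\varphi(1)+6\varphi(2)-4\varphi(3)+\varphi(4).
\]
The polynomial $Q$ contributes $0$. The function $\max(t-s,0)^3$ contributes six times the cubic B-spline at $s$, which is non-negative, continuous in $s$, and equal to $4$ at $s=2$. So the fourth difference stays bounded away from $0$. If $D+D'$ were not big, all five values of $\varphi$ would tend to $0$.
\end{proof}

\subsection{Computation of numerical dimensions on threefolds}

\begin{lemma}\label{two}
If $D,D'\in\MovC(X)$ are linearly independent, then $\kR_{\vol,\inf}(X,D+D')\geq2$.
\end{lemma}

\begin{proof}
Let $L,L'\in\Mov(X)^\circ$. On a suitable resolution $p\colon Y\to X$ there are nef classes $M,M'$ such that $p^*L-M$ and $p^*L'-M'$ are effective and exceptional. An exceptional divisor $F$ satisfies $F^2\cdot p^*A\leq0$ by the Hodge index theorem, so
\[
-2MM'\cdot p^*A\leq(M-M')^2\cdot p^*A\leq(L-L')^2\cdot A .
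\]
Hence
\[
\vol(mL+mL'+A)\geq(mM+mM'+p^*A)^3\geq-3m^2(L-L')^2\cdot A .
\]
By continuity, the resulting bound on the volume holds for all $L,L'\in\MovC(X)$. We may rescale $D'$ so that $(D-D')\cdot A^2=0$. Then $(D-D')^2\cdot A<0$ by the Hodge index theorem, and the lemma follows.
\end{proof}

\begin{proposition}\label{kummer}
In the situation of Proposition~\ref{alternative} with $n=3$, suppose that no two classes in $\Lambda$ have a big sum and that $\Lambda$ lies in no proper face of $\EffC(X)$. Then there are a minimal model $X'$ and a birational morphism $X'\to Z$ onto a finite quotient of an abelian threefold, such that $\Lambda\subset N^1(Z)_\RR$ and $\Gamma$ is induced by automorphisms of $Z$.
\end{proposition}

\begin{proof}
Let $O$ be the relative interior of the convex cone generated by $\Lambda$. It is $\Gamma$-invariant and consists of big classes in $\MovC(X)$. Fix $P\in O$ and a minimal model $X'$ on which $P$ is nef.

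By Lemma~\ref{straight}, each wall has an equation $\gamma$ which is positive on $\Amp(X')$. By Proposition~\ref{separate}, $\gamma$ does not take both signs on $\Lambda$. As $\gamma(P)\geq0$, we get $\gamma\geq0$ on $O$. Thus the convex set $\Amp(X')+O\subset\Mov(X)^\circ$ meets no wall, so it is contained in $\Amp(X')$. Hence $O\subset\Nef(X')$.

All classes in $O$ lie in the relative interior of one face of $\Nef(X')$. By the base point free theorem, they have the same ample model $X'\to Z$. Since $\Gamma$ preserves $O$, the birational automorphisms inducing $\Gamma$ act biregularly on $Z$.

The threefold $Z$ is canonical and $K_Z\equiv0$. Its orbifold second Chern class is a $\Gamma$-invariant linear form on $N^1(Z)_\RR$. Almost surely $g_{-k}D\to0$, so this form vanishes on $\Lambda$, and hence on the ample class $P$. A canonical projective threefold with $K\equiv0$ whose orbifold second Chern class vanishes on a K\"ahler class is a finite quotient of an abelian threefold; see \cite{SW94} and \cite[Theorem 1.1]{GK20}.
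\end{proof}

\begin{proof}[Proof of Theorem~\ref{threefold}]
By the Tits alternative, $\Gamma$ is not amenable. By Kesten's theorem, there is $\theta<1$ such that $g_k$ takes any given value with probability at most $\theta^k$, for $k\geq 1$. The number of integral matrices of norm at most $e^{\delta k}$ is at most $Ce^{\rho^2\delta k}$. Taking $\delta>0$ small, we get $\chi_1\geq\delta>0$.

By Proposition~\ref{key}(1), every pseudo-effective class in $V_1$ has $\kR_{\vol,\sup}\leq3/2$. By Lemma~\ref{two}, the assumption of Proposition~\ref{alternative} is satisfied. So either $\kR(X,D)=3/2$ almost surely, or no two classes in $\Lambda$ have a big sum and $\kR_{\vol,\sup}(X,D)\leq1$ almost surely. In the second case $\kR(X,D)=1$ by \eqref{CP}, and Proposition~\ref{kummer} gives (1) or (2).
\end{proof}

\section{Numerical dimensions on varieties with a polyhedral cover}

In this section we prove Theorem~\ref{eigen}(3) and complete the proof of Theorem~\ref{main}. Except in that last proof, $X$ has a polyhedral cover $\Pi$. Fix finitely many non-zero generators of $\Pi$ in $V_\ZZ$. Dividing by the largest coefficient, we can write every $L\in\Mov(X)^\circ$ as
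\begin{equation}\label{reduce}
L=t\,gP,\qquad t>0,\quad g\in\Gamma_X,\quad M\leq P\leq CA,
\end{equation}
where $M$ is one of the generators and $C$ does not depend on $L$.

\subsection{Irreducible birational automorphisms}

\begin{setting}\label{setting}
Let $f\in\Gamma_X$ have irreducible characteristic polynomial and $\lambda(f)>1$. Then $K=\QQ[f]$ is a field of degree $\rho$, and $V\cong\bigoplus_vK_v$, where $v$ runs over the archimedean places of $K$. The centraliser $G$ of $f$ in $\Gamma_X$ is a group of units of $K$.

The functions $w_v(z)=\log|z|_v$ extend to linear forms on $G_\RR=G\otimes\RR$. They span $G_\RR^*$ by the unit theorem. By the product formula, a combination of them with positive coefficients is zero. So their convex hull $\Delta$ contains $0$ in its interior. Let $w_1,\dots,w_r$ be its vertices. For a face $\Phi$ of $\Delta$, let $\pi_\Phi$ be the projection of $V$ onto $V_\Phi=\bigoplus_{w_v\in\Phi}K_v$.
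\end{setting}

\begin{lemma}\label{centraliser}
For each $R\geq1$ there is $C_R$ with the following property. If $L\in\Mov(X)^\circ$ and $fL\leq RL$, then
\[
C_R^{-1}\,t\,zA\leq L\leq C_R\,t\,zA\quad\text{for some }t>0\text{ and }z\in G .
\]
\end{lemma}

\begin{proof}
Write $L=t\,gP$ as in \eqref{reduce}, and put $h=g^{-1}fg$. Then $hP\leq RP$, so
\[
0\leq h^jM\leq R^{\rho}P\leq CR^\rho A\qquad(0\leq j\leq\rho).
\]
Hence there are only finitely many possibilities for the lattice vectors $M,hM,\dots,h^\rho M$. By irreducibility the first $\rho$ of them form a basis. So there are only finitely many possibilities for $h$. Moreover the sum of this basis is big, so $P\geq cA$ with $c$ depending only on $R$.

For each possible $h$, fix $g_h\in\Gamma_X$ with $g_h^{-1}fg_h=h$. Then $z=gg_h^{-1}$ lies in $G$, and $L=t\,z(g_hP)$.
\end{proof}

\begin{lemma}\label{projection}
For each proper face $\Phi$ of $\Delta$, there are pairwise distinct $z_j\in G$ and numbers $t_j>0$ with $t_jz_j\to\pi_\Phi$.
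\end{lemma}

\begin{proof}
Choose $\xi\in G_\RR$ whose maximum on $\Delta$ equals $1$ and is attained exactly on $\Phi$. Choose $y_k\in G$ at bounded distance from $k\xi$. Then $e^{-k}y_k$ tends to $0$ on $\ker\pi_\Phi$, and its restriction to $V_\Phi$ stays in a compact subset of $\GL(V_\Phi)$. Take a subsequence $k_j$ along which this restriction converges and $k_{j+1}-k_j$ is strictly increasing. Then $e^{k_j-k_{j+1}}y_{k_{j+1}}y_{k_j}^{-1}\to\pi_\Phi$. These elements of $G$ tend to infinity, so we may assume that they are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eigen}(3)]
We first attach an eigenclass to each vertex $w_i$. By Lemma~\ref{projection}, the maps $e^{-w_i(z)}z\pi_{w_i}$, for $z\in G$, preserve $\EffC(X)$ and $\MovC(X)$. They form a group with compact closure. Let $e_i$ be the average over this closure. It preserves both cones and satisfies $ze_i=e_iz=e^{w_i(z)}e_i$. Since $\pi_{w_i}A\neq0$ and $\EffC(X)$ contains no line, $e_iA\neq0$. The eigenvalues of $f$ are simple, so $e_i$ has rank one. Thus
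\[
e_i(L)=\gamma_i(L)D_i,
\]
where $D_i\in\MovC(X)$, the form $\gamma_i$ is non-negative on $\EffC(X)$, and $\gamma_i(D_j)=\delta_{ij}$. Moreover $zD_i=e^{w_i(z)}D_i$.

The classes $L=A+\sum_ix_iD_i$ with $x_i\geq1$ satisfy $fL\leq RL$ for a fixed $R$. Applying $\gamma_i$ to the inequalities of Lemma~\ref{centraliser} gives
\begin{equation}\label{coordinates}
\log x_i=\log t+w_i(z)+O(1)\qquad(1\leq i\leq r).
\end{equation}
So the linear map
\[
\RR\oplus G_\RR\to\RR^r,\qquad(s,\xi)\mapsto(s+w_i(\xi))_i,
\]
is surjective. It is injective because $\Delta$ has non-empty interior. Hence $\Delta$ is a simplex, and there are unique numbers $d_i$ with $\sum d_i=n$ and $\sum d_iw_i=0$.

Take all $x_i$ equal to $m$. By \eqref{coordinates}, $z$ stays in a finite set and $t\asymp m$. Hence $A+m\sum D_i\geq cmA$, so $\sum D_i$ is big.

Suppose that $D$ is a pseudo-effective eigenclass proportional to no $D_i$. Its eigenvalue is not $1$, so $D\in\MovC(X)$, and $\gamma_i(D)=0$ for all $i$. For $L=A+mD$, the same argument shows that $t$ and $z$ stay bounded, which is absurd. So the $D_i$ are all the pseudo-effective eigenclasses.

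Finally, $\RR_{>0}\times G$ acts cocompactly on the orthant $\{\sum x_iD_i\mid x_i>0\}$, which consists of big classes. On this orthant the functions $\vol$, $\tau^n$ and $\prod x_i^{d_i}$ are $G$-invariant and homogeneous of degree $n$. So they are comparable. Since $c\sum D_i\leq A\leq C\sum D_i$, the last assertion follows from Lemma~\ref{sections} and \eqref{CP}.
\end{proof}

\subsection{Big sums of limit classes}
We now fix a symmetric random walk on $\Gamma=\Gamma_X$, which is assumed to be strongly irreducible. By (F1), Proposition~\ref{alternative} applies. By (F2), the limit class lies in any given proper subspace with probability zero.

\begin{proposition}\label{dense}
If the Zariski closure of $\Gamma$ contains $\SL(V)$, then two classes in $\Lambda$ have a big sum.
\end{proposition}

\begin{proof}
We have $\rho\geq3$, because a plane cone has only two boundary rays. A Zariski dense subgroup of $\SL_\rho(\ZZ)$ contains an element whose characteristic polynomial has Galois group $S_\rho$; see \cite{PR03,Ri10}. Let $f\in\Gamma$ be such an element. By Kronecker's theorem $\lambda(f)>1$, so we are in Setting~\ref{setting}.

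The only roots of unity in $K$ are $\pm1$, and $-1\notin G$. Let $1\neq z\in G$. The multiplicative relations among the $\rho$ conjugates of $z$ span a proper $S_\rho$-stable subspace of $\QQ^\rho$ which contains $(1,\dots,1)$. This subspace must be a line. Hence
\begin{equation}\label{distinct}
w_v(z)\neq w_{v'}(z)\quad\text{for }v\neq v'\text{ and }1\neq z\in G .
\end{equation}
In particular $\pi_{w_i}$ is a projection onto the line $\RR D_i$. By Lemma~\ref{projection}, it preserves the closed cone $\RR_{\geq0}\Lambda$, which spans $V$. So $D_i\in\RR_{>0}\Lambda$. If $r=2$, we are done by Theorem~\ref{eigen}(3).

Suppose that $r\geq3$. Let $\Phi$ be the facet of the simplex $\Delta$ with vertices $w_1,\dots,w_{r-1}$. Put $W=V_\Phi$ and $Y=W\cap\RR_{\geq0}\Lambda$. We claim that $Y$ has non-empty interior in $W$.

The homomorphism $G\to\GL(W)$, $z\mapsto e^{-w_1(z)}z|_W$, is injective by \eqref{distinct}. Its image is not discrete, by Lemma~\ref{projection}. So the closure of the image contains a non-trivial one-parameter group $e^{s\eta}$, which preserves $Y$. As $\eta D_1=0$, the endomorphism $\eta$ is not scalar. The set $Y$ is also mapped into itself by the endomorphisms $\pi_\Phi g|_W$ with $g\in\Gamma$. These are Zariski dense in $\End(W)$, because $W\neq V$.

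Let $S\subset Y\setminus\{0\}$ be a smooth submanifold of $W$ of the largest possible dimension, and suppose that $\dim S<\dim W$. Fix $y\in S$. Choose $y'\in W\setminus T_yS$ independent of $y$, and $v\in W$ independent of $\eta v$. If $u\in\GL(W)$ satisfies $uy=v$ and $uy'=\eta v$, then
\[
u^{-1}\eta uy\notin T_yS .
\]
This is a Zariski open condition on $u$, so it also holds for some invertible $u=\pi_\Phi g|_W$. Then the map $(s,x)\mapsto e^{s\eta}ux$ from $\RR\times S$ to $Y$ is an immersion at $(0,y)$. This contradicts the choice of $S$ and proves the claim.

Let $D$ be an interior point of $Y$ in $W$. Then $D\geq\varepsilon(D_1+\dots+D_{r-1})$ for small $\varepsilon>0$. Hence $D+D_r$ is big, and both summands lie in $\RR_{>0}\Lambda$.
\end{proof}

\begin{proposition}\label{orthogonal}
If $\Gamma$ preserves a non-zero quadratic form $q$ up to sign, then two classes in $\Lambda$ have a big sum.
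\end{proposition}

\begin{proof}
Suppose not. Let $D_\pm$ be as in the proof of Proposition~\ref{alternative}, and put $B=D_++D_-$. Since $g_{\mp k}D_\pm\to0$, we have $q(D_\pm)=0$. The form $q$ is non-degenerate by irreducibility. As $D_+$ and $D_-$ are independent, (F2) gives $q(B)\neq0$ almost surely.

Write $B+A/m=t_mu_mP_m$ as in \eqref{reduce}, with $u_m\in\Gamma$ and $M_m\leq P_m\leq CA$. Then
\[
|q(B+A/m)|=t_m^2|q(P_m)|\leq Ct_m^2 .
\]
So $t_m\geq c$ for large $m$, and $0\leq c\,u_mM_m\leq B+A/m$. The non-zero lattice vectors $u_mM_m$ are therefore bounded. One of them, say $M$, occurs infinitely often, and $cM\leq B$.

Let $U(\omega)$ be the span of all $M\in V_\ZZ$ such that $0\leq M\leq tB$ for some $t>0$. We have just seen that $U(\omega)\neq0$, and $U(\omega)\neq V$ because $B$ is not big. By \eqref{equivariance},
\[
U(\omega)=f_1\cdots f_k\,U(T^{-k}\omega).
\]
There are only countably many rational subspaces, so $U$ takes some value $U_0$ with probability $p>0$. Fix $0\neq v\in U_0$. By mixing, the probability that $U(\omega)=U(T^{-k}\omega)=U_0$ tends to $p^2$. On this event $f_1\cdots f_kv\in U_0$. But by (F2), the probability that $f_1\cdots f_kv\in U_0$ tends to $0$, a contradiction.
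\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The existence of $D$ and the alternative follow from (F1), Proposition~\ref{alternative} and \eqref{CP}. It remains to find, in each of the three cases, two classes in $\Lambda$ with a big sum.

(1) Suppose that there are none. As $\Lambda$ spans $V$, Proposition~\ref{kummer} applies and gives $N^1(Z)_\RR=V$. So $X'\to Z$ is an isomorphism. Every big class on a finite quotient of an abelian variety is ample. Hence $A$ is ample on $X'$, and $X\cong Z$, contrary to the assumption.

(2) By (F2), there are $\rho+1$ classes $D_i\in\Lambda$ any $\rho$ of which form a basis. Their linear relation has the form
\[
\sum_{i\in I}c_iD_i=\sum_{i\notin I}c_iD_i
\]
with all $c_i>0$. As $\rho+1\leq5$, we may assume that $|I|\leq2$. The two sides are equal and their sum is big, so the left side is big. Since no $D_i$ is big, $|I|=2$.

(3) Apply Proposition~\ref{dense} or Proposition~\ref{orthogonal}.
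\end{proof}

\section{Numerical dimensions for cocompact actions}

In this section we prove Theorem~\ref{cocompact} by comparing the volume with the function $\beta$.

\begin{proof}[Proof of Theorem~\ref{cocompact}]
There is a compact set $\Sigma\subset\Mov(X)^\circ$ such that every $L\in\Mov(X)^\circ$ has the form $t\,gP$ with $t>0$, $g\in\Gamma_X$ and $P\in\Sigma$. The function $\beta$ is monotone, $\Gamma_X$-invariant and homogeneous of degree $\rho$. Hence
\begin{equation}\label{compare}
\vol(L)^{1/n}\asymp\tau(L)\asymp\beta(L)^{1/\rho}\asymp t .
\end{equation}
Together with Lemma~\ref{sections} and \eqref{CP}, this gives the formula for the numerical dimensions.

If classes $t_kg_kP_k$ converge to a big class, then $t_k\asymp1$ by \eqref{compare}. So the integral matrices $g_k$ are bounded, and the limit lies in $\Mov(X)^\circ$. Thus $\Mov(X)^\circ$ is open and closed in the big cone, and $\MovC(X)=\EffC(X)$.

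Let $D\neq0$ be a boundary class, and let $\gamma$ be a supporting linear form at $D$. The set $\{0\leq\alpha\leq mD+A\}$ contains $\{0\leq\alpha\leq A\}+[0,m]D$. It is contained in the slab $\{0\leq\gamma\leq\gamma(A)\}$ and in a ball of radius $Cm$. So
\begin{equation}\label{range}
cm\leq\beta(mD+A)\leq Cm^{\rho-1},
\end{equation}
which gives the stated interval.

Suppose that $\Mov(X)^\circ$ is a component of $\{q>0\}$, with $q$ of signature $(1,\rho-1)$. The similitudes of $q$ act transitively on it, so $\beta$ is a constant multiple of $q^{\rho/2}$. For $D\neq0$ on the boundary we have $q(mD+A)\asymp m$, and hence $\kR(X,D)=n/2$.

Conversely, suppose that $\kR(X,D)=n/2$ for all non-zero boundary classes. Assume first that $\Mov(X)^\circ$ is a product of two cones of dimensions $\rho_1,\rho_2\geq1$. Then $\beta$ is the product of the analogous functions of the factors. An interior class of the $i$-th factor has numerical dimension $n\rho_i/\rho$, so $\rho_1=\rho_2$. If $\rho_1\geq2$, then \eqref{range} for the first factor gives a non-zero class of numerical dimension at most $n(\rho_1-1)/\rho<n/2$. Hence $\rho=2$, and we take for $q$ the product of the two coordinates.

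If the cone is not a product, then $\Gamma_X$ is strongly irreducible. Indeed, by Vey's theorem \cite{Ve70}, a discrete group acting cocompactly on the rays of an indecomposable open convex cone without lines is irreducible, and this applies to every subgroup of finite index. Proposition~\ref{form} gives an invariant quadratic form $q\neq0$. Then $|q|\leq C\vol^{2/n}$ on $\Mov(X)^\circ$, so $q$ vanishes on the boundary. Changing the sign of $q$ if necessary, choose $L\in\Mov(X)^\circ$ with $q(L)>0$. Every plane through $L$ meets the cone in a sector bounded by two independent isotropic rays. Therefore $q$ is negative definite on $L^\perp$, and $\Mov(X)^\circ$ is the component of $\{q>0\}$ containing $L$.
\end{proof}

\begin{remark}\label{symmetric}
(1) The interval in Theorem~\ref{cocompact} is sharp. Let $Y$ be an abelian variety of dimension at least $3$ whose endomorphism algebra is a totally real field of degree $\rho$, and let $X=Y/\{\pm1\}$. The movable cone is an orthant, and the units act cocompactly on its rays. An interior class of a $k$-dimensional face has numerical dimension $kn/\rho$.

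(2) Question~\ref{question} has a positive answer when $\Gamma=\Gamma_X$ acts cocompactly. By Benoist's theorem \cite{Be03}, either the Zariski closure of $\Gamma$ contains $\SL(V)$, or the cone is symmetric. In the first case Theorem~\ref{main}(3) applies. In the second case, let $r$ be the rank of the corresponding simple Jordan algebra. Then $\beta$ is a multiple of $\det^{\rho/r}$, so a class of rank $k$ has numerical dimension $kn/r$. The rays of rank one form a compact invariant set, which contains $\Lambda$ by the uniqueness in (F2). Since $\Lambda$ spans $V$, the least number of its classes with a big sum is $r$.
\end{remark}

\begin{thebibliography}{BCLS15}

\bibitem[Be00]{Be00} Y. Benoist, Automorphismes des c\^ones convexes, \emph{Invent. Math.} 141 (2000).

\bibitem[Be03]{Be03} Y. Benoist, Convexes divisibles II, \emph{Duke Math. J.} 120 (2003).

\bibitem[BQ16]{BQ16} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

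\bibitem[BL85]{BL85} P. Bougerol and J. Lacroix, \emph{Products of random matrices with applications to Schr\"odinger operators}, Birkh\"auser, 1985.

\bibitem[BCLS15]{BCLS15} M. Bridgeman, R. Canary, F. Labourie and A. Sambarino, The pressure metric for Anosov representations, \emph{Geom. Funct. Anal.} 25 (2015).

\bibitem[CD23]{CD23} S. Cantat and R. Dujardin, Random dynamics on real and complex projective surfaces, \emph{J. Reine Angew. Math.} 802 (2023).

\bibitem[CO15]{CO15} S. Cantat and K. Oguiso, Birational automorphism groups and the movable cone theorem for Calabi--Yau manifolds of Wehler type via universal Coxeter groups, \emph{Amer. J. Math.} 137 (2015).

\bibitem[CP21]{CP21} S. R. Choi and J. Park, Comparing numerical Iitaka dimensions again, arXiv:2111.00934.

\bibitem[FLT23]{FLT23} S. Filip, J. Lesieutre and V. Tosatti, The volume of a divisor and cusp excursions of geodesics in hyperbolic manifolds, arXiv:2312.01012.

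\bibitem[GK20]{GK20} P. Graf and T. Kirschner, Finite quotients of three-dimensional complex tori, \emph{Ann. Inst. Fourier} 70 (2020).

\bibitem[HS21]{HS21} M. Hoff and I. Stenger, On the numerical dimension of Calabi--Yau 3-folds of Picard number 2, arXiv:2111.13521.

\bibitem[IZ21]{IZ21} M. Islam and A. Zimmer, A flat torus theorem for convex co-compact actions of projective linear groups, \emph{J. Lond. Math. Soc.} 103 (2021).

\bibitem[JW22]{JW22} C. Jiang and L. Wang, On numerical dimensions of Calabi--Yau varieties, arXiv:2208.00654.

\bibitem[Kat90]{Kat90} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, Princeton University Press, 1990.

\bibitem[Ka88]{Ka88} Y. Kawamata, Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces, \emph{Ann. of Math.} 127 (1988).

\bibitem[Ka97]{Ka97} Y. Kawamata, On the cone of divisors of Calabi--Yau fiber spaces, \emph{Internat. J. Math.} 8 (1997).

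\bibitem[Ko89]{Ko89} J. Koll\'ar, Flops, \emph{Nagoya Math. J.} 113 (1989).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[La04]{La04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LP13]{LP13} V. Lazi\'c and T. Peternell, On the cone conjecture for Calabi--Yau manifolds with Picard number two, \emph{Math. Res. Lett.} 20 (2013).

\bibitem[Le22]{Le22} J. Lesieutre, Notions of numerical Iitaka dimension do not coincide, \emph{J. Algebraic Geom.} 31 (2022).

\bibitem[Na04]{Na04} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[Os68]{Os68} V. I. Oseledets, A multiplicative ergodic theorem, \emph{Trans. Moscow Math. Soc.} 19 (1968).

\bibitem[PR03]{PR03} G. Prasad and A. Rapinchuk, Existence of irreducible $\RR$-regular elements in Zariski-dense subgroups, \emph{Math. Res. Lett.} 10 (2003).

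\bibitem[Ri10]{Ri10} I. Rivin, Zariski density and genericity, \emph{Int. Math. Res. Not.} (2010).

\bibitem[SW94]{SW94} N. I. Shepherd-Barron and P. M. H. Wilson, Singular threefolds with numerically trivial first and second Chern classes, \emph{J. Algebraic Geom.} 3 (1994).

\bibitem[Ts25]{Ts25} Y.-H. Tsai, Volumes in Calabi--Yau complete intersection of products of projective space, arXiv:2503.03949.

\bibitem[Ve70]{Ve70} J. Vey, Sur les automorphismes affines des ouverts convexes saillants, \emph{Ann. Scuola Norm. Sup. Pisa} 24 (1970).

\bibitem[Xu26]{Xu26} K. Xu, Picard-rank bounds for Calabi--Yau threefolds and the Integral Anosov Conjecture, arXiv:2611.30618.

\bibitem[Ya22]{Ya22} J. I. Y\'a\~nez, Birational automorphism groups and the movable cone theorem for Calabi--Yau complete intersections of products of projective spaces, arXiv:2103.11638.

\bibitem[Zh14]{Zh14} D.-Q. Zhang, Birational automorphism groups of projective varieties of Picard number two, in \emph{Automorphisms in birational and affine geometry}, Springer, 2014.

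\bibitem[Zi23]{Zi23} A. Zimmer, A higher-rank rigidity theorem for convex real projective manifolds, \emph{Geom. Topol.} 27 (2023).

\end{thebibliography}

\end{document}
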